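\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\lra{\leftrightarrow}
\def\nlra{\nleftrightarrow}
\def\Tr{\mathrm{Tr}}
\def\ta{\textup{two-arms}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\title{The two-arms exponent for critical percolation on $\Z^d$ is smaller than $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For critical site percolation on $\Z^d$, $d\geq 2$, van den Berg and van Engelenburg proved that the two-arms exponent is at most $d^2+4d-2$. We prove that it is strictly smaller than $d$: there are $c,\alpha>0$, depending only on $d$, such that the two-arms probability at distance $n$ is at least $c\,n^{-(d-\alpha)}$ for every $n\geq1$. The main step is to show that, at every scale, resampling the central part of a box changes the connections between the boundary sites of that box with probability bounded away from $0$.
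\end{abstract}
{\it Key words and phrases:} Critical percolation, two-arms exponent, pivotal sites. \\
{\it AMS subject classifications.} Primary 60K35; secondary 82B43.

\section{Introduction and main results}

Let $d\geq2$, and let $P_p$ be the product measure under which each site of $\Z^d$ is open with probability $p$ and closed otherwise. We denote the critical probability for nearest-neighbour site percolation by $p_c$, and write $\P$ and $\E$ for probability and expectation at $p_c$.

We write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm. Distances refer to the former unless stated otherwise. Let $\La(x;n)=\{y\in\Z^d:\|y-x\|\leq n\}$ and $\partial\La(x;n)=\{y\in\Z^d:\|y-x\|=n\}$, where we omit $x$ if $x=0$. A path is open if all its sites are open, and it may consist of a single site. The event that an open path joins $U$ to $V$ is denoted by $\{U\lra V\}$, and by $\{U\lra V\text{ in }W\}$ if the path is required to lie in $W$. An open cluster of $W$ is a connected component of the set of open sites of $W$.

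The event $\ta(0,n)$ occurs if two different open clusters of $\La(n)$ each contain a neighbour of $0$ and a site of $\partial\La(n)$. Similarly, for $m\leq n$, the event $A_2(m,n)$ occurs if two different open clusters of $\La(n)$ each meet $\La(m)$ and $\partial\La(n)$.

\smallskip
The probability of $\ta(0,n)$ is expected to decay like a power of $n$. The corresponding exponent is $5/4$ on the triangular lattice \cite{SW01} and $4$ in the high-dimensional setting of \cite{KN11}. In the plane it is classical that it is smaller than $2$ (see \cite{N08}). For $d\leq6$, scaling theory predicts the value $d-1/\nu$, where $\nu$ is the correlation length exponent.

Much less has been proved for general $d$. Refining the uniqueness argument of Aizenman, Kesten and Newman \cite{AKN87}, Cerf \cite{C15} showed that the exponent is at least $(2d^2+3d-3)/(4d^2+5d-5)$. Van den Berg and van Engelenburg \cite{BE22} showed that it is at most $d^2+4d-2$, and we know of no better upper bound that is valid in all dimensions. They first bound $\P(A_2(n,Mn))$ from below along a sequence of scales with bounded ratios. They then bring the two clusters next to each other by means of an inequality from \cite{C15} and the point-to-point estimate of \cite{BD20}.

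We take a different route, which brings the bound below $d$. For $d=3$, for example, the bound $19$ is replaced by a number smaller than $3$.

\begin{thm}\label{Mainthm}
There are constants $c,\alpha>0$, depending only on $d$, such that for all $n\geq1$,
\begin{equation}\label{eq-main}
\P(\ta(0,n))\geq c\,n^{-(d-\alpha)}.
\end{equation}
Moreover, for all $1\leq m\leq n$,
\begin{equation}\label{eq-box}
\P(A_2(m,n))\geq c\,(m/n)^d.
\end{equation}
\end{thm}

Thus, in every dimension, the expected number of sites of $\La(n)$ with two arms to distance $n$ grows at least like a positive power of $n$.

The heart of the proof is the next proposition. The {\em pattern} of the box $\La(x;m)$ in a configuration $\omega$ is
$$\Pi_{x,m}(\omega)=\{(u,v)\in\partial\La(x;m)\times\partial\La(x;m)\,:\,u\lra v\text{ in }\La(x;m)\}.$$
For $S\subset\Z^d$, let $\omega^S$ be obtained from $\omega$ by {\em resampling} $S$, that is, by replacing the states of the sites of $S$ by independent new ones. Put
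$$\delta_n=\P\left(\Pi_{0,2n}(\omega)\neq\Pi_{0,2n}(\omega^{\La(n)})\right).$$

\begin{prop}\label{MainProp}
We have $\inf_{n\geq1}\delta_n>0$.
\end{prop}

In the plane this follows from the fact that crossing probabilities stay away from $0$ and $1$. That fact is not available in general dimensions, and Proposition \ref{MainProp} serves as a substitute for it. Its proof uses only classical tools, and by itself it yields \eqref{eq-box}, and \eqref{eq-main} with $\alpha=0$. To gain a power of $n$ we also need a bound on the one-arm probability. Let $\pi(n)=\P(0\lra\partial\La(n))$ for $n\geq1$, and $\pi(0)=1$.

\begin{prop}\label{ArmProp}
There are $\alpha\in(0,1)$ and $C<\infty$, depending only on $d$, such that $\pi(n)\leq Cn^{-\alpha}$ for all $n\geq1$.
\end{prop}

For bond percolation this is a recent theorem of Feng \cite{F26}, who also reports a preprint of Demin with a similar strategy, which we have not seen. Since \cite{F26} does not treat site percolation, we include a full proof. It is an adaptation of Feng's argument, and the main ideas in it are due to Feng.

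Propositions \ref{MainProp} and \ref{ArmProp} are proved, independently of each other, in Sections \ref{Proof-Main} and \ref{Proof-Arm}. We first deduce the theorem from them. For this we use the inequality of O'Donnell, Saks, Schramm and Servedio for functions with values in a metric space, here with the discrete metric. In planar percolation it is a familiar way to obtain many pivotal sites (see \cite{GS14}).

\begin{lem}[\cite{OSSS05}]\label{l-osss}
Let $f$ be a function, with values in an arbitrary set, of finitely many independent bits $\omega=(\omega_x)$. Suppose that an algorithm determines $f(\omega)$ by querying the bits one at a time, and let $r_x$ be the probability that it queries $\omega_x$. Then, with $\omega'$ an independent copy of $\omega$,
$$P(f(\omega)\neq f(\omega'))\leq\sum_x r_x\,P\big(f(\omega)\neq f(\omega^{\{x\}})\big).$$
\end{lem}

\medskip\noindent
{\it Proof of Theorem \ref{Mainthm} from Propositions \ref{MainProp} and \ref{ArmProp}}. \\
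Fix the configuration outside $\La(n)$, and regard $f=\Pi_{0,2n}$ as a function of the states in $\La(n)$. Query all sites of $\partial\La(n)$, and then keep querying the sites of $\La(n)$ that are adjacent to a site already found to be open. This reveals all open clusters of $\La(n)$ that meet $\partial\La(n)$, and so it determines $f$. The probabilities $r_x$ do not depend on the configuration outside $\La(n)$. If $\|x\|=n-j$ with $j\geq1$, then $x$ is queried only if one of its neighbours is connected to $\partial\La(n)$, so $r_x\leq 2d\,\pi(j-1)$. Hence
$$\sum_{x\in\La(n)}r_x\leq C_1n^{d-1}\sum_{j=0}^n\pi(j),$$
with $C_1=C_1(d)$.

Suppose that changing the state of $x\in\La(n)$ changes $f$. Then two sites of $\partial\La(2n)$ are connected in $\La(2n)$ when $x$ is open, but not when $x$ is closed. In the latter configuration they lie in different open clusters of $\La(2n)$, each containing a neighbour of $x$. As $\La(x;n)\subset\La(2n)$, the translate of $\ta(0,n)$ to $x$ occurs in that configuration. Therefore
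$$\P\big(f(\omega)\neq f(\omega^{\{x\}})\big)\leq2\,\P(\ta(0,n)).$$
Applying Lemma \ref{l-osss} and averaging over the configuration outside $\La(n)$, we obtain
\begin{equation}\label{eq-general}
\P(\ta(0,n))\geq\frac{\delta_n}{2C_1\,n^{d-1}\sum_{j=0}^n\pi(j)}.
\end{equation}
The two propositions now give \eqref{eq-main}.

For \eqref{eq-box}, partition $\La(n)$ into at most $(4n/m)^d$ sets, each contained in a box $\La(x;m-1)$ with $x\in\La(n)$, and resample these sets one after the other. Every intermediate configuration has law $\P$. Suppose that $f$ changes in the step that belongs to $x$. Then two sites of $\partial\La(2n)$ are connected in $\La(2n)$ in exactly one of the two configurations involved. The connecting path must visit $\La(x;m-1)$, so in the other configuration both sites are still connected to $\La(x;m)$, and the translate of $A_2(m,n)$ to $x$ occurs. Thus $\delta_n\leq2(4n/m)^d\,\P(A_2(m,n))$, and Proposition \ref{MainProp} gives \eqref{eq-box}. \qed

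\medskip\noindent
{\bf Remark:} The value of $\alpha$ produced by Section \ref{Proof-Arm} is extremely small, and we do not reach the predicted value of the two-arms exponent. By \eqref{eq-general}, any bound $\pi(n)\leq Cn^{-\alpha}$ with $\alpha<1$ gives \eqref{eq-main} with the same $\alpha$.

\section{Proof of Proposition \ref{MainProp}}\label{Proof-Main}

Each $\delta_n$ is positive, as one sees by considering a single open line through the origin. So, if the proposition fails, then $\delta_n\to0$ along some sequence of values of $n$ tending to infinity. {\em Throughout this section we assume this, and $o(1)$ refers to the limit along that sequence.} We will deduce that there is an infinite open cluster for some $p<p_c$.

The plan is as follows. We construct a local rule which selects, near each site $z$, a site of a large cluster, in such a way that the selected cluster is insensitive to resampling. There are many more sites $z$ than large clusters, so three non-collinear sites select the same cluster. This gives two independent directions in which the selected clusters can be chained together.

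The {\em trace} of a site $v$ in a box $B$ is the set
$$\Tr_B(v,\omega)=\{u\in\partial B\,:\,u\lra v\text{ in }B\}.$$
Two sites which are connected in $B$ have the same trace, and two sites with the same non-empty trace are connected in $B$.

\begin{obs}\label{obs-local}
Suppose that $\omega$ and $\omega'$ agree outside $\La(x;m-1)$ and that $\Pi_{x,m}(\omega)=\Pi_{x,m}(\omega')$. Let $B\supset\La(x;m)$ be a box.
\begin{enumerate}
\item[(a)] Two sites of $B\setminus\La(x;m-1)$ are connected in $B$ in $\omega$ if and only if they are connected in $B$ in $\omega'$.
\item[(b)] If $v,v'\in\La(x;m)$ and $\Tr_{\La(x;m)}(v,\omega)=\Tr_{\La(x;m)}(v',\omega')$, then $\Tr_B(v,\omega)=\Tr_B(v',\omega')$.
\end{enumerate}
\end{obs}

Indeed, each excursion of an open path into $\La(x;m-1)$ begins and ends on $\partial\La(x;m)$, and can be replaced by a path in $\La(x;m)$ that is open in the other configuration. This gives (a). Part (b) follows from (a), because a site of $\partial B$ is connected in $B$ to $v$ exactly when it is connected in $B$ to the trace of $v$ in $\La(x;m)$.

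\begin{defn}
Let $S\subset\Z^d$ be finite. Two configurations are {\em $S$-equivalent} if the following holds. For every box $B$ that contains all sites within distance $3n$ of $S$, and all $u,v\in B$ at distance at least $3n$ from $S$, the event $\{u\lra v\text{ in }B\}$ occurs in both configurations or in neither.
\end{defn}

\begin{lem}\label{l-resample}
Let $F\subset\Z^d$, and let $\eta$ be the restriction of $\omega$ to $F$. There is a function $\Phi(\eta)\geq0$ with $\E\Phi=o(1)$ such that, for every $S\subset\La(30n)\setminus F$,
$$\P(\omega\text{ and }\omega^S\text{ are not $S$-equivalent}\mid\eta)\leq\Phi(\eta).$$
\end{lem}

It will be important that $\Phi$ does not depend on $S$. The case $F=\emptyset$ gives an unconditional bound $o(1)$.

\begin{proof}
Let $X=n\Z^d\cap\La(30n)$, and for $x\in X$ put
$$\Phi_x(\eta)=\P\big(\Pi_{x,2n}(\omega)\neq\Pi_{x,2n}(\omega^{\La(x;n)})\mid\eta\big).$$
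Then $\Phi=2\sum_{x\in X}\Phi_x$ has mean $2\cdot61^d\,\delta_n=o(1)$.

Let $S'\subset\La(x;n)\setminus F$. Given $\eta$, the configurations $\omega$ and $\omega^{S'}$ have the same law, and they agree outside $\La(x;n)$. Comparing both with a third configuration, in which all of $\La(x;n)$ is independently resampled, we see that their patterns $\Pi_{x,2n}$ differ with conditional probability at most $2\Phi_x(\eta)$.

Now partition $S$ into sets $S_x\subset\La(x;n)$, $x\in X$, and resample the non-empty ones one after the other. Given $\eta$, all intermediate configurations have the law of $\omega$. So, with conditional probability at least $1-\Phi(\eta)$, no step changes the pattern $\Pi_{x,2n}$ that belongs to it. If $S_x\neq\emptyset$, then $x$ is within distance $n$ of $S$. By Observation \ref{obs-local}(a), a step that preserves $\Pi_{x,2n}$ therefore produces an $S$-equivalent configuration.
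\end{proof}

The next lemma provides the local rule.

\begin{lem}\label{l-marker}
There is a function $\mu=\mu^{(n)}$ of the configuration in $\La(7n)$, with values in $\partial\La(7n)$, such that the following hold with probability $1-o(1)$:
\begin{enumerate}
\item[(a)] $\mu(\omega)\lra\partial\La(30n)$ in $\omega$;
\item[(b)] $\Tr_{\La(13n)}(\mu(\omega),\omega)=\Tr_{\La(13n)}(\mu(\omega'),\omega')$, where $\omega'=\omega^{\La(10n)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a configuration $\zeta$, let $\zeta*\omega$ be the configuration equal to $\zeta$ on $\La(4n)$ and to $\omega$ elsewhere. Let $S_1=\La(10n)\setminus\La(4n)$ and $S_2=\La(30n)\setminus\La(4n)$. Consider the following events:
\begin{enumerate}
\item[(i)] $\omega$ and $\zeta*\omega$ are $\La(4n)$-equivalent;
\item[(ii)] $\zeta*\omega$ and $\zeta*\omega'$ are $S_1$-equivalent;
\item[(iii)] $\zeta$ and $\zeta^{S_2}$ are $S_2$-equivalent.
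\end{enumerate}
If $\zeta$ is an independent configuration with law $\P$, then each of them has probability $1-o(1)$, by Lemma \ref{l-resample}. We also use the classical fact, going back to Kesten \cite{K82} and also used in \cite{BE22}, that
$$\inf_{n\geq1}\P(\La(n)\lra\partial\La(33n))>0.$$
It follows that we can fix a {\em deterministic} $\zeta\in\{\La(n)\lra\partial\La(33n)\}$ for which (i)--(iii) still have probability $1-o(1)$. We also fix a site $y\in\La(n)$ that is connected to $\partial\La(33n)$ in $\zeta$.

On the event (iii), $y$ is connected to $\partial\La(33n)$ in $\zeta^{S_2}$ as well. The restrictions of $\zeta^{S_2}$ and $\zeta*\omega$ to $\La(30n)$ have the same law. Hence
\begin{equation}\label{eq-seed}
\P\big(y\lra\partial\La(30n)\text{ in the configuration }\zeta*\omega\big)=1-o(1).
\end{equation}
Let $\mu(\omega)$ be the lexicographically first site of $\Tr_{\La(7n)}(y,\zeta*\omega)$, or a fixed site of $\partial\La(7n)$ if this trace is empty. Note that $\mu(\omega)$ is at distance $3n$ from $\La(4n)$. So, if (i) and the event in \eqref{eq-seed} occur, then (a) holds and
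$$\Tr_{\La(13n)}(\mu(\omega),\omega)=\Tr_{\La(13n)}(\mu(\omega),\zeta*\omega)=\Tr_{\La(13n)}(y,\zeta*\omega).$$
With probability $1-o(1)$ the same identities hold for $\omega'$. Finally, on the event (ii), the traces of $y$ in $\La(13n)$ are the same for $\zeta*\omega$ and $\zeta*\omega'$. This proves (b).
\end{proof}

For $z\in\Z^d$ we define the {\em marker} of $z$ by translation: $\mu_z(\omega)=z+\mu(\omega(z+\cdot))$. It lies in $\La(z;7n)$ and depends only on the states in that box. For $k\in\{14,27\}$ and $z\in\La((k-13)n)$, put
$$\tau^k_z(\omega)=\Tr_{\La((k+3)n)}(\mu_z(\omega),\omega).$$

\begin{lem}\label{l-rigid}
Let $k\in\{14,27\}$, and let $\eta$ be the configuration outside $\La(kn)$. There is a function $\Psi(\eta)\geq0$ with $\E\Psi=o(1)$ such that, for all $z\in\La((k-13)n)$,
$$\P\big(\tau^k_z(\omega)\neq\tau^k_z(\omega^{\La(kn)})\mid\eta\big)\leq\Psi(\eta).$$
\end{lem}

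\begin{proof}
We resample $\La(kn)$ in two steps. First resample $\La(z;10n)$. By Lemmas \ref{l-resample} and \ref{l-marker}(b) and translation invariance, with probability $1-o(1)$ this changes neither the pattern of $\La(z;13n)$ nor the trace in that box of the (possibly new) marker of $z$. This event involves only sites of $\La(z;13n)\subset\La(kn)$, so its conditional probability depends neither on $\eta$ nor on $z$. When it occurs, $\tau^k_z$ is unchanged, by Observation \ref{obs-local}(b).

Next resample $S=\La(kn)\setminus\La(z;10n)$. This does not move the marker, which is at distance at least $3n$ from $S$. By Lemma \ref{l-resample}, the conditional probability that $\tau_z^k$ changes in this step is at most $\Phi(\eta)$. So we can take $\Psi=\Phi+o(1)$.
\end{proof}

\begin{lem}\label{l-count}
Let $N$ be the number of open clusters of $\La(14n)$ that meet both $\La(8n)$ and $\partial\La(14n)$. Then $\E N=o(n^{d-1})$.
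\end{lem}

\begin{proof}
Fix $m\geq1$ and let $n\geq m$. Cover $\La(9n)$ by at most $C(n/m)^d$ boxes $\La(x;m)$ with $x\in\La(9n)$. A cluster counted by $N$ meets $\partial\La(j)$ for all $8n<j\leq9n$, so it meets at least $n/(2m+1)$ of the boxes. Each box meets at most $(2m+1)^d$ of these clusters, and at most one unless the corresponding translate of $A_2(m,n)$ occurs. Hence
$$\E N\leq C'(n/m)^{d-1}\left(1+(2m+1)^d\,\P(A_2(m,n))\right),$$
where $C$ and $C'$ depend only on $d$. There is almost surely at most one infinite cluster \cite{AKN87}, so $\P(A_2(m,n))\to0$ as $n\to\infty$. Since $m$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{l-vectors}
For large $n$ in our sequence there are linearly independent vectors $v_1,v_2\in\La(2n)$ such that, for $i=1,2$,
\begin{equation}\label{eq-vectors}
\P\big(\mu_0\lra\mu_{v_i}\text{ in }\La(18n)\big)=1-o(1).
\end{equation}
\end{lem}

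\begin{proof}
Write $\tau_z=\tau_z^{14}$ and $\omega'=\omega^{\La(14n)}$. Let $\xi$ be the restriction of $\omega'$ to $\La(14n)$, which is independent of $\omega$. For $z\in\La(n)$ let
$$G_z=\{\tau_z(\omega)=\tau_z(\omega')\neq\emptyset\}.$$
By Lemmas \ref{l-rigid} and \ref{l-marker}(a), there is a positive $\ep=o(1)$ such that $\P(G_z)\geq1-\ep^2$ for all these $z$. Call $z$ {\em reliable} for $\xi$ if $\P(G_z\mid\xi)\geq1-\ep$. Each $z$ is reliable with probability at least $1-\ep$. By Markov's inequality and Lemma \ref{l-count}, for large $n$ we can fix $\xi$ so that at least half of the sites of $\La(n)$ are reliable and $N(\xi)\leq n^{d-1}$.

If $z$ is reliable, then $G_z$ has positive conditional probability, so the site $\mu_z(\xi)\in\La(8n)$ belongs to one of the clusters counted by $N(\xi)$. Therefore one of these clusters contains the markers of at least
$$\frac{(2n+1)^d}{2n^{d-1}}>2n+1$$
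reliable sites. A straight line contains at most $2n+1$ sites of $\La(n)$, so among these reliable sites there are three, say $z_0,z_1,z_2$, which are not collinear.

Their markers are connected in $\xi$, so $\tau_{z_0}(\omega')=\tau_{z_i}(\omega')$. On $G_{z_0}\cap G_{z_i}$ it follows that $\tau_{z_0}(\omega)=\tau_{z_i}(\omega)\neq\emptyset$. Since $\omega$ is independent of $\xi$, we conclude that
$$\P\big(\mu_{z_0}\lra\mu_{z_i}\text{ in }\La(17n)\big)\geq1-2\ep.$$
Now take $v_i=z_i-z_0$ and translate by $-z_0$.
\end{proof}

The vectors $v_1$ and $v_2$ may be very short or almost parallel. Many steps may then be needed to travel a distance of order $n$, and we cannot afford to add up the errors in \eqref{eq-vectors}. The following lemma avoids this by passing to most likely values, in the spirit of self-correction in property testing \cite{BLR93}. Let $\mathbb L=\Z v_1+\Z v_2$.

\begin{lem}\label{l-lattice}
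Uniformly in $w\in\mathbb L\cap\La(5n)$,
$$\P\big(\mu_0\lra\mu_w\text{ in }\La(30n)\big)=1-o(1).$$
\end{lem}

\begin{proof}
Write $\tau_z=\tau_z^{27}$, and let $\eta$ and $\Psi$ be as in Lemma \ref{l-rigid} with $k=27$. Choose a positive $\ep=o(1)$ such that $\P(\Psi>\ep)\leq\ep$ and the probabilities in \eqref{eq-vectors} are at least $1-\ep$. We may assume that $\ep<1/3$. Fix $\eta$ with $\Psi(\eta)\leq\ep$.

Given $\eta$, the sets $\tau_z(\omega)$ and $\tau_z(\omega^{\La(27n)})$ are independent and identically distributed, and they coincide with probability at least $1-\ep$. So for each $z\in\La(9n)$ there is a set $\lambda_z=\lambda_z(\eta)$ with
$$\P(\tau_z=\lambda_z\mid\eta)\geq1-\ep.$$
Suppose that $z$ and $z+v_i$ both lie in $\La(9n)$. The event $\{\mu_z\lra\mu_{z+v_i}\text{ in }\La(z;18n)\}$ is independent of $\eta$, has probability at least $1-\ep$, and implies that $\tau_z=\tau_{z+v_i}$. As $3\ep<1$, this forces the exact equality $\lambda_z=\lambda_{z+v_i}$.

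Write $w=a_1v_1+a_2v_2$, and take a nearest-neighbour path in $\Z^2$ from $(0,0)$ to $(a_1,a_2)$ that stays within distance $1$ of the segment between these points. It gives a sequence of steps $\pm v_1,\pm v_2$ from $0$ to $w$ that stays within distance $4n$ of the segment $[0,w]$, and hence in $\La(9n)$. Thus $\lambda_0=\lambda_w$. Averaging over $\eta$ gives $\P(\tau_0=\tau_w)\geq1-3\ep$. By Lemma \ref{l-marker}(a), $\tau_0\neq\emptyset$ with probability $1-o(1)$, and the lemma follows.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{MainProp}}

Let $f_1,f_2$ be an orthonormal basis of the plane spanned by $v_1$ and $v_2$. Every point of this plane is within distance $2n$ of $\mathbb L$. For each $j\in\Z^2$, choose $z(j)\in\mathbb L$ within distance $2n$ of $n(j_1f_1+j_2f_2)$. If $j$ and $j'$ are neighbours, then $z(j')-z(j)\in\mathbb L\cap\La(5n)$.

Call $j$ {\em good} if $\mu_{z(j)}\lra\mu_{z(j')}$ in $\La(z(j);30n)$ for each of its four neighbours $j'$. By Lemma \ref{l-lattice}, this has probability $1-o(1)$, uniformly in $j$. The event depends only on the states in $\La(z(j);30n)$, and two such boxes are disjoint if their indices are at Euclidean distance more than $64\sqrt d$. By \cite{LSS97} there is therefore an $\ep_0=\ep_0(d)>0$ with the following property: for any $n$ and $p$, if each $j$ is good with $P_p$-probability greater than $1-\ep_0$, then with positive probability there is an infinite path of good points. The markers along such a path form an unbounded subset of one open cluster.

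Fix $n$ for which this condition holds at $p_c$, and keep $\mu$ and the points $z(j)$ fixed. By translation invariance, the functions $p\mapsto P_p(j\text{ is good})$ form a finite family of polynomials. So the condition also holds for some $p<p_c$, which contradicts the definition of $p_c$. \qed

\section{Proof of Proposition \ref{ArmProp}}\label{Proof-Arm}

The key is the following site version of \cite[Theorem 2]{F26}. Throughout this section, $\Delta=2d+2$ and $K=2^{\Delta+1}+1$.

\begin{lem}\label{l-path}
Let $p\in(0,1)$ and $q\in[0,1]$, let $W\subset\Z^d$ be finite, and let $O,A,T\subset W$. Suppose that $P_p(O\cup\gamma\nlra T\text{ in }W)\leq q$ for every deterministic path $\gamma$ in $W$ from $O$ to $A$. Then
$$P_p(O\lra A\text{ in }W,\ O\nlra T\text{ in }W)\leq q^{1/K}.$$
\end{lem}

\subsection{Proof of Lemma \ref{l-path}}

The next two lemmas concern site percolation on an arbitrary finite graph, in which the vertices $v$ are independently open with probabilities $p_v\in[0,1]$. We write $P$ and $E$ for probability and expectation, and call $v$ {\em random} if $0<p_v<1$. Let $C_U$ be the set of vertices joined to $U$ by an open path. The first lemma is a site version of an inequality of van den Berg, H\"aggstr\"om and Kahn \cite{BHK06}, and we use their Markov chain method.

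\begin{lem}\label{l-bhk}
Let $U$ and $V$ be sets of vertices with $P(U\nlra V)>0$. Conditionally on $\{U\nlra V\}$, a decreasing function of $C_U$ and an increasing function of $C_V$ have non-negative covariance.
\end{lem}

\begin{proof}
Let $\mathcal Q$ be the conditional law of $(C_U,C_V)$. Under $\mathcal Q$, given $C_V=Y$, the set $C_U$ is distributed as the cluster of $U$ in an independent configuration from which $V$, $Y$ and the neighbours of $Y$ have been removed. The same holds with the roles of $U$ and $V$ exchanged.

Let $(X_0,Y_0)$ be the value of $(C_U,C_V)$ when all random vertices are closed. Using independent configurations $\xi_t,\xi'_t$, generate $X_t$ from $Y_{t-1}$ and $\xi_t$, and then $Y_t$ from $X_t$ and $\xi'_t$, by the rules just described. This is a Markov chain on the support of $\mathcal Q$, with stationary law $\mathcal Q$. From every state it moves to $(X_0,Y_0)$ when all random vertices are closed in $\xi_t$ and $\xi_t'$. Hence its law converges to $\mathcal Q$.

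By induction, $Y_t$ is increasing in the $\xi'_s$ and decreasing in the $\xi_s$, and the opposite holds for $X_t$. So, by Harris' inequality, a decreasing function of $X_t$ and an increasing function of $Y_t$ have non-negative covariance. Now let $t\to\infty$.
\end{proof}

The second lemma and its proof follow \cite[Proposition 1]{F26}.

\begin{lem}\label{l-tilt}
Suppose that all random vertices have degree at most $\Delta$. Let $S,R,T$ be sets of vertices, with $p_s=1$ for all $s\in S$. Let $b$ be the number of open clusters that meet $S$ but not $R$, and let $D=\{T\nlra S\}$. Then
$$\frac{E(2^b\,{\bf 1}_D)}{E(2^b)}\leq P(D)^{1/K}.$$
\end{lem}

\begin{proof}
Replacing $R$ by $R\cup T$ does not change $b$ on $D$ and does not increase it elsewhere. So we may assume that $T\subset R$.

We use induction on the number of random vertices. Let $T'$ be the value of $C_T$ when all random vertices are closed. If no random vertex belongs to $T$ or is adjacent to $T'$, then $C_T=T'$ almost surely, so $P(D)\in\{0,1\}$ and the claim is trivial. Otherwise, let $v$ be such a random vertex. Note that $v\notin S$, and that $v\in C_T$ whenever $v$ is open.

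Let $\hat P$ be the probability measure with density proportional to $2^b$ with respect to $P(\,\cdot\mid v\text{ closed})$. Let $I$ be the event that $v$ is adjacent to an open cluster which meets $S$. Let $j\leq\Delta$ be the number of open clusters which are adjacent to $v$ and meet $S$ but not $R$. Put
$$m=\hat P(D),\qquad u=\hat P(D\cap I),\qquad \beta=\hat E(1-2^{-j})<1.$$
Opening $v$ decreases $b$ by $j$. The resulting configuration is in $D$ exactly when the original one is in $D\setminus I$, and then $j=0$. Hence, if $p_v$ is replaced by $x\in[0,1]$, the ratio in the lemma equals
$$M(x)=\frac{(1-x)m+x(m-u)}{(1-x)+x(1-\beta)}=\frac{m-xu}{1-x\beta}.$$

We claim that
\begin{equation}\label{eq-corr}
\beta m\leq\hat E\big({\bf 1}_D\,(1-2^{-j})\big).
\end{equation}
To see this, keep $v$ closed, and attach to each $s\in S$ a red leaf and a blue leaf, each open with probability $t<1$. Let $U$ consist of $R$ and the red leaves, let $V$ consist of the blue leaves, and condition on $\{U\nlra V\}$. The event $D$ says that $C_U$ contains no path from $T$ to $S$, so it is decreasing in $C_U$. By Lemma \ref{l-bhk}, it is non-negatively correlated with the event that $v$ is adjacent to $C_V$.

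Under the conditioning, no $s$ has two open leaves. As $t\uparrow1$, the conditional law concentrates on configurations in which each $s$ has exactly one open leaf, and all these choices of leaves have the same weight. Give $s$ the colour of its open leaf. The condition $U\nlra V$ then says that the colour is constant on each open cluster, and red on the clusters that meet $R$. There are $2^b$ such colourings. So in the limit the configuration has law $\hat P$, and the $b$ clusters which meet $S$ but not $R$ are independently blue with probability $1/2$. Given the configuration, $v$ is thus adjacent to $C_V$ with probability $1-2^{-j}$. This proves \eqref{eq-corr}.

The right side of \eqref{eq-corr} is at most $(1-2^{-\Delta})u$. So $u-\beta m\geq2^{-\Delta}u\geq2^{-\Delta}\beta m$, and hence $(K-1)(u-\beta m)\geq2\beta m$. Consequently, on $[0,1]$,
$$(M^K)''=KM^{K-2}\,\frac{u-\beta m}{(1-x\beta)^4}\,\Big((K-1)(u-\beta m)-2\beta(m-xu)\Big)\geq0.$$
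By convexity and the induction hypothesis,
\begin{align*}
M(p_v)^K&\leq(1-p_v)M(0)^K+p_vM(1)^K\\
&\leq(1-p_v)P(D\mid v\text{ closed})+p_vP(D\mid v\text{ open})=P(D).\qedhere
\end{align*}
\end{proof}

We now prove Lemma \ref{l-path}. As in \cite{F26}, we select an open path at random in such a way that the remaining configuration has the law in Lemma \ref{l-tilt}. Our selection rule resembles the exploration of the backbone of a random current \cite{A82}.

Form a graph $G$ as follows. Start from $W$ with its nearest-neighbour edges, and join a new vertex $o$ to each site of $O$. Subdivide every edge by a new vertex, called a midpoint. Finally attach a new leaf to each site of $A$, and let $R$ be the set of these leaves. All new vertices are always open. Let $G(\omega)$ be the subgraph induced by the open vertices. Then $O\lra A$ in $W$ if and only if $o$ is connected to $R$ in $G(\omega)$, and $O\lra T$ in $W$ if and only if $o$ is connected to $T$ in $G(\omega)$.

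Fix an ordering of the edges of $G$. On the event $\{O\lra A\text{ in }W\}$, start a walk at $o$ and repeat the following step until it reaches $R$. If the walk is at $x$, delete the first edge $xy$ of $G$ at $x$ that has not yet been deleted. Then choose the next position uniformly among those of the vertices $x,y$ that are still connected to $R$ in what remains of $G(\omega)$.

At least one choice is always available, since $x$ was connected to $R$ before the deletion. The deleted edge always belongs to $G(\omega)$. Indeed, if $x$ is not a midpoint, then $y$ is a new vertex. If $x$ is a midpoint, then $xy$ is its only remaining edge, so $y$ is open and the walk moves to $y$.

Fix a sequence of positions $\rho=(x_0,\dots,x_\ell)$ which has positive probability. It determines the $\ell$ deleted edges. Let $S$ be the set of their endpoints, let $H$ be $G$ without these edges, and let $U$ be the set of sites of $W$ visited by $\rho$. By the previous paragraph, $S\cap W=U$. Let $b(\omega)$ be the number of open clusters of $H$ that meet $S$ but not $R$. We claim that
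\begin{equation}\label{eq-walk}
P_p(\text{the walk is }\rho\mid\omega)={\bf 1}\{U\text{ is open}\}\;2^{\,b(\omega)-\ell}.
\end{equation}
Suppose that $U$ is open. Then each choice prescribed by $\rho$ is available, because the rest of $\rho$ leads to $R$ along edges that have not yet been deleted. The number of components that miss $R$ increases by one in a step with one available choice, and does not change in a step with two. The total increase is $b(\omega)$, since the deletions affect only the component of $o$, which meets $R$ and contains $S$, and split it into pieces that all meet $S$. So exactly $\ell-b(\omega)$ steps offer two choices, which proves \eqref{eq-walk}.

Let $P$ be site percolation on $H$ in which $U$ and the new vertices are always open and the other sites have parameter $p$. By \eqref{eq-walk}, given that the walk is $\rho$, the configuration has density proportional to $2^b$ with respect to $P$. If moreover $O\nlra T$ in $W$, then $T\nlra S$ in $H$, because $S$ lies in the component of $o$ in $G(\omega)$. The sites of $W$ have degree at most $\Delta$ in $H$, so Lemma \ref{l-tilt} gives
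$$P_p(O\nlra T\text{ in }W\mid\text{the walk is }\rho)\leq P(T\nlra S\text{ in }H)^{1/K}.$$

The part of $\rho$ after its last visit to $o$ shows that $U$ contains a path $\gamma$ from $O$ to $A$. If $O\cup\gamma\lra T$ in $W$, then an open path of $G$ joins $T$ to $\{o\}\cup U\subset S$. Up to its first visit to $S$ this path lies in $H$, and it stays open when we open $U$. Hence $P(T\nlra S\text{ in }H)\leq q$. Averaging over $\rho$ completes the proof of Lemma \ref{l-path}. \qed

\subsection{Completion of the proof of Proposition \ref{ArmProp}}

For an integer $r\geq1$, define
$$Q_p(r)=\max_{\gamma,e}\,P_p\big(\gamma\nlra\{x:x\cdot e\geq2r\}\text{ in }\La(4dr)\big),$$
where $\gamma$ ranges over the paths in $\La(r)$ from $0$ to $\partial\La(r)$, and $e$ over the Euclidean unit vectors of $\R^d$. Only finitely many different events occur here, so $Q_p(r)$ is continuous in $p$. At this point \cite{F26} uses the renormalization of Kozma and Nitzan \cite{KN24}. We use a direct recursion instead.

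\begin{lem}\label{l-Q}
There is a $q_0=q_0(d)>0$ such that $Q_{p_c}(r)\geq q_0$ for all $r\geq1$.
\end{lem}

\begin{proof}
Let $L=320Kd^3$ and $J=3dL$. We will show that, for all $p\in(0,1)$ and $r\geq1$,
\begin{equation}\label{eq-rec}
Q_p(Lr)\leq J^{2K}\,Q_p(r)^2.
\end{equation}
This implies the lemma with $q_0=J^{-2K}/2$. Indeed, if $Q_{p_c}(r)<q_0$, then $Q_p(r)<q_0$ for some $p<p_c$, and \eqref{eq-rec} gives $Q_p(L^ir)\to0$ as $i\to\infty$. On the other hand, taking $e$ to be a coordinate vector, we have $1-Q_p(s)\leq(2s+1)^dP_p(0\lra\partial\La(s))$. This tends to $0$ as $s\to\infty$, because the one-arm probability decays exponentially for $p<p_c$ \cite{M86,AB87}, and we have a contradiction.

Put $a=16d^3r$ and $s=Lr=20Ka$. For $y\in\R^d$ let $B(y)=\{x\in\Z^d:|x-y|\leq a\}$. We first record a one-step estimate. Suppose that $x\in\Z^d$, that $t:=|y-x|\leq a+r$, and that $\Gamma\ni x$ is a connected set of sites of diameter at least $2r$. Then
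\begin{equation}\label{eq-step}
P_p\big(\Gamma\nlra B(y)\text{ in }\La(x;4dr)\big)\leq Q_p(r).
\end{equation}
Indeed, $\Gamma$ contains a path in $\La(x;r)$ from $x$ to $\partial\La(x;r)$. Write $y-x=te_0$ with $|e_0|=1$. If $h\in\La(4dr)$ and $h\cdot e_0\geq2r$, then $|h|^2\leq ar$ and
$$|x+h-y|^2\leq t^2-4rt+ar\leq a^2.$$
The last inequality holds for $t=0$ and $t=a+r$, and hence in between by convexity. So $x+h\in B(y)$, and \eqref{eq-step} follows.

Now let $\gamma$ and $e$ be as in the definition of $Q_p(s)$, and let $w\in\partial\La(s)$ be the endpoint of $\gamma$. Take a unit vector $e'$ orthogonal to $e$. One of the two orthonormal vectors $(e\pm e')/\sqrt2$, call it $f$, satisfies $(w\cdot f)^2\leq|w|^2/2$. Then $f\cdot e=1/\sqrt2$, and there is a unit vector $g$ orthogonal to $f$ with $w\cdot g\geq s/\sqrt2\geq10Ka$. For $1\leq i\leq2K$, let $z_i$ be the first site of $\gamma$ with $z_i\cdot g\geq5ai$, so that $z_i\cdot g<5ai+1$.

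Let $W_i$ be the set of sites within Euclidean distance $2a$ of the segment from $z_i$ to $z_i+3dsf$. These $2K$ tubes lie in $\La(4ds)$, and projecting on $g$ shows that they are disjoint. Let $B_{i,j}=B(z_i+jrf)$ for $1\leq j\leq J$. Since $Jr=3ds$, every $x\in B_{i,J}$ satisfies
\begin{equation}\label{eq-target}
x\cdot e\geq3ds/\sqrt2-\sqrt d\,s-a\geq2s.
\end{equation}

Let $O_i$ be a subpath of $\gamma$ in $\La(z_i;2r)$ from $z_i$ to $\partial\La(z_i;2r)$. Note that $\La(x;4dr)\subset W_i$ if $x=z_i$ or $x\in B_{i,j}$. By \eqref{eq-step} with $x=z_i$,
$$P_p(O_i\nlra B_{i,1}\text{ in }W_i)\leq Q_p(r).$$
If $1\leq j<J$ and $\gamma'$ is a path in $W_i$ from $O_i$ to a site $x\in B_{i,j}$, then \eqref{eq-step} with $\Gamma=O_i\cup\gamma'$ gives $P_p(O_i\cup\gamma'\nlra B_{i,j+1}\text{ in }W_i)\leq Q_p(r)$. So, by Lemma \ref{l-path},
$$P_p(O_i\lra B_{i,j}\text{ in }W_i,\ O_i\nlra B_{i,j+1}\text{ in }W_i)\leq Q_p(r)^{1/K}.$$
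Summing these bounds, we get $P_p(O_i\nlra B_{i,J}\text{ in }W_i)\leq J\,Q_p(r)^{1/K}$. By \eqref{eq-target}, if $\gamma$ is not connected to $\{x:x\cdot e\geq2s\}$ in $\La(4ds)$, then all of these $2K$ independent events occur. This proves \eqref{eq-rec}.
\end{proof}

The last step is Feng's symmetry argument, in the form of a variance bound given by Guo, Li and Zeng \cite[proof of Lemma 3.2]{GLZ26}. Let $r\geq1$, take $\gamma$ and $e$ that attain $Q_{p_c}(r)$, and let $D$ be the corresponding decreasing event. Thus $\P(D)\geq q_0$. For $1\leq i\leq r$ choose $z_i\in\gamma$ with $\|z_i\|=i$, and put
$$E_i=\{z_i\lra\partial\La(z_i;3dr)\},\qquad Y=\sum_{i=1}^r{\bf 1}_{E_i}.$$

Fix $i$, and let $D_1,\dots,D_\kappa$ be the images of $D$ under the $\kappa=2^dd!$ lattice symmetries that fix $z_i$. For every $h$ with $\|h\|=3dr$, some signed permutation $h'$ of its coordinates satisfies $h'\cdot e\geq3\sqrt d\,r$, and then $(z_i+h')\cdot e\geq2r$. Since $\La(z_i;3dr)\subset\La(4dr)$, it follows that $E_i\cap D_1\cap\dots\cap D_\kappa=\emptyset$.

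For a decreasing event $F$ put $\varphi(F)=\P(F)\P(E_i)-\P(F\cap E_i)$. By Harris' inequality $\varphi\geq0$, and therefore
$$\varphi(F\cap F')=\varphi(F)+\varphi(F')-\varphi(F\cup F')\leq\varphi(F)+\varphi(F').$$
The symmetries preserve $E_i$, so all the $\varphi(D_l)$ are equal to $\varphi(D)$. Using Harris' inequality once more,
$$q_0^\kappa\,\P(E_i)\leq\varphi(D_1\cap\dots\cap D_\kappa)\leq\kappa\,\varphi(D).$$
Summing over $i$ gives $q_0^\kappa\,\E Y\leq-\kappa\,\mathrm{Cov}({\bf 1}_D,Y)\leq\kappa\sqrt{\mathrm{Var}\,Y}$. With $c_0=(q_0^\kappa/\kappa)^2$, we conclude that
\begin{equation}\label{eq-var}
(1+c_0)\,r^2\,\pi(3dr)^2\leq\E Y^2\leq\sum_{i,j=1}^r\pi\big(\lfloor|i-j|/3\rfloor\big)^2.
\end{equation}
In the last inequality we used that $\pi(0)=1$, and that for $|i-j|\geq3$ the boxes of radius $\lfloor|i-j|/3\rfloor$ around $z_i$ and $z_j$ are disjoint.

Choose $\alpha\in(0,1/2)$ so small that
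\begin{equation}\label{eq-alpha}
(36d)^{2\alpha}\int_0^1\!\!\int_0^1|s-t|^{-2\alpha}\,ds\,dt<1+c_0,
\end{equation}
and suppose that $n^\alpha\pi(n)$ is unbounded. Then there is an $n\geq3d$ such that $n^\alpha\pi(n)\geq1$ and $n^\alpha\pi(n)\geq l^\alpha\pi(l)$ for all $1\leq l\leq n$. Take $r=\lfloor n/(3d)\rfloor$, so that $3dr\leq n\leq6dr$. For $0\leq l<r$ we have $\max(1,\lfloor l/3\rfloor)\geq(l+1)/6$, and hence
$$\pi(\lfloor l/3\rfloor)\leq\Big(\frac{6n}{l+1}\Big)^\alpha\pi(n)\leq\Big(\frac{36dr}{l+1}\Big)^\alpha\pi(3dr).$$
Inserting this in \eqref{eq-var} yields
$$1+c_0\leq\frac{(36d)^{2\alpha}}{r^2}\sum_{i,j=1}^r\Big(\frac{r}{|i-j|+1}\Big)^{2\alpha}\leq(36d)^{2\alpha}\int_0^1\!\!\int_0^1|s-t|^{-2\alpha}\,ds\,dt,$$
contrary to \eqref{eq-alpha}. So $n^\alpha\pi(n)$ is bounded, which is Proposition \ref{ArmProp}. \qed

\end{document}
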